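\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fmod}{mod}
\begin{document}

\title{One-Sided Primes and Automorphisms of\\ Leavitt Path Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a unital purely infinite simple Leavitt path algebra over a field $K$. It is shown that the finitely presented simple $L$-modules are classified, up to automorphisms of $L$, by their endomorphism rings, that every finite-dimensional division algebra occurs, and that the automorphism group is $m$-transitive on each class for all $m$. In particular, if $K$ is algebraically closed, they are all twists of one Chen module. This follows from an existence and uniqueness theorem, proved for every strongly connected component, other than a cycle, of an arbitrary graph: the module category of any finite-dimensional algebra embeds in the category of finitely presented modules lying on that component, and the embedding is unique up to an automorphism. As an application, the finitely generated essential right ideals of $L$ are classified up to automorphism. Over an algebraically closed field, each proper one is generated by a product of automorphic images of a single prime element.
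\end{abstract}

\section{Introduction}

Rangaswamy \cite{R} showed that the two-sided ideals of a Leavitt path algebra $L=L_K(E)$ behave much like those of a Dedekind domain. They form a distributive lattice, containment implies divisibility and, when $E$ is finite, they factor into primes. The subject was developed further in \cite{AMR}. This theory has nothing to say about the simple algebras, such as the Leavitt algebras $L_K(1,n)$, whose arithmetic lies in their one-sided ideals. There the role of the non-zero ideals of a Dedekind domain is played by the finitely generated essential right ideals. The primes are the finitely generated maximal right ideals, and their quotients are the finitely presented simple modules.

These primes cannot be listed in any useful way. By work of Ara \cite{A} and Ara and Brustenga \cite{AB}, the finitely presented simple $L_K(1,n)$-modules correspond to the finite-dimensional simple modules of a free algebra, with one module omitted. Over $\mathbb C$ they form families of dimension $(n-1)d^2+1$, one for each $d\geq1$; see Brothier and Wijesena \cite{BW}. Much work has therefore gone into special families: those of Chen \cite{C}, Ara and Rangaswamy \cite{AR} and \'Anh and Nam \cite{AN}, and those attached by \'Anh and Mantese \cite{AM} to irreducible non-commutative polynomials. Kuroda and Nam \cite{KN} and Nam, Srivastava and Vien \cite{NSV} obtained further simple modules by twisting known ones by automorphisms.

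The purpose of this paper is to show that, once automorphisms are allowed, there is a complete and short classification. For an arbitrary graph, a finitely presented simple module is either projective or lies on a unique strongly connected component $C$. If $C$ is a cycle, we get the familiar modules given by irreducible polynomials. In every other case, two such modules on $C$ are twists of one another if and only if their endomorphism rings are isomorphic, and the automorphism group is $m$-transitive on each class for every $m$ (Theorem \ref{simples}). Thus all the families of finitely presented simple $L_{\mathbb C}(1,n)$-modules together form a single orbit.

Our main result (Theorem \ref{main}) covers all modules of finite length on $C$. The subquotients of the finite direct powers of such a module form the module category of a finite-dimensional algebra, every finite-dimensional algebra arises, and \emph{every equivalence between two of these subcategories is induced by an automorphism of $L$}. When $L$ is unital and purely infinite simple, we deduce that its proper finitely generated essential right ideals are classified, up to automorphism, by finite-dimensional algebras with a faithful module (Theorem \ref{ideals}). Over an algebraically closed field we obtain a factorization theorem in which there is only one prime (Theorem \ref{factor}).

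There are analogues in neighbouring subjects. The pure states of a separable simple $C^*$-algebra form one orbit under its automorphism group; this is due to Bratteli and Kishimoto \cite{BK} for Cuntz algebras and to Kishimoto, Ozawa and Sakai \cite{KOS} in general. Those automorphisms are limits of inner ones, a construction that is not available in $L_K(1,n)$. Boyle and Chuysurichay \cite{BC} proved that the flow equivalences of a non-trivial irreducible shift of finite type are highly transitive on its periodic orbits, which is the dynamical counterpart of the case of Chen modules. Reichstein \cite{Re} proved transitivity results for automorphisms of free algebras acting on representations of a fixed dimension. Our proof combines changes of generators, in the style of Tietze and of \cite{Re}, with the graph moves of Franks \cite{F}. The moves create as many redundant edges as we like without enlarging the representation, and they allow its dimension to change.

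Two limits of the results should be stated. We do not classify the simple modules that are not finitely presented, and the theorem is false for them (Example \ref{nonfp}). Also, we always work inside one algebra, so the isomorphism problem for Leavitt path algebras is not touched.

\section{Preliminaries}

Our notation follows \cite{AAS}. Throughout, $E$ is an arbitrary graph and $K$ is an arbitrary field. A vertex is \emph{regular} if it emits a finite non-empty set of edges. The algebra $L=L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e\in s(e)Lr(e)$, $e^*\in r(e)Ls(e)$ for $e\in E^1$, subject to
\[
e^*f=\delta_{ef}\,r(e),\qquad v=\sum_{s(e)=v}ee^*\quad(v\text{ regular}).
\]
It is $\mathbb Z$-graded by $\deg e=1$, $\deg e^*=-1$. It contains the path algebra $A=KE$, and $J$ denotes the ideal of $A$ spanned by the paths of positive length. We write $u\geq w$ if there is a path from $u$ to $w$. A \emph{component} of $E$ is a maximal strongly connected subgraph having at least one edge.

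Modules are right modules with $M=\bigoplus_v Mv$, unless a side is specified. The \emph{support} of $M$ is $\{v:Mv\neq0\}$. Automorphisms and functors are $K$-linear, and $\Aut_0(L)$ is the group of automorphisms fixing each vertex of $E$. The \emph{twist} $M^\sigma$ is $M$ with the action $m\cdot a=m\sigma(a)$. We denote by $\langle M\rangle$ the full subcategory of all subquotients of the modules $M^n$, and by $\fmod R$ the category of finite-dimensional right modules over an algebra $R$. For a space $X=\bigoplus_vXv$, we write $X\otimes L$ for the graded projective module $\bigoplus_vXv\otimes_KvL$.

We use two standard ways of replacing $E$ by a graph $E'$ with $L_K(E')=L$; see \cite{AALP} and \cite{F}. In each case the defining relations are checked directly in both directions.

\medskip\noindent\textbf{Splitting.} For each of finitely many vertices $v$, choose a finite non-empty proper subset $F_v$ of $s^{-1}(v)$. Replace $v$ by $v_1=\sum_{e\in F_v}ee^*$ and $v_2=v-v_1$. If $r(e)=w$ is split, replace $e$ by $ew_1$ and $ew_2$. The edges coming from $F_v$ have source $v_1$, and those coming from the rest of $s^{-1}(v)$ have source $v_2$. The old generators are recovered as $v=v_1+v_2$ and $e=ew_1+ew_2$. Note that $v_1$ is regular.

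\medskip\noindent\textbf{Expansion.} Let $e$ be an edge from $v$ to $w$, where $v\neq w$ are regular. Replace $e$ by the edges $ef$, one for each $f\in s^{-1}(w)$. The old edge is recovered as $e=\sum_f(ef)f^*$. If $B$ is the adjacency matrix minus the identity, an expansion adds row $w$ of $B$ to row $v$.

\medskip
After any sequence of these moves, each vertex of $E$ is a sum of new vertices. So an automorphism fixing the new vertices belongs to $\Aut_0(L)$.

We also need the following two results.

\begin{theorem}\label{AGP}
{\rm(\cite[Corollary 2.2]{AGP})} Over a unital purely infinite simple ring, the isomorphism classes of non-zero finitely generated projective modules form a group under direct sum.
\end{theorem}

\begin{theorem}\label{AN}
{\rm(\cite[Theorem 4.3]{AN}, for right modules)} Let $c$ be a cycle based at $v$ and let $f\in K[x]$ be irreducible with $f(0)=1$. Then $S_c^f=vL/f(c^*)L$ is simple, and $\End_L(S_c^f)\cong K[x]/(f)$.
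\end{theorem}

For $f=1-x$ this is the Chen module of the infinite path $ccc\cdots$.

\section{Some Properties of Finitely Presented Modules}

In this section we describe finitely presented modules by finite-dimensional representations of $E$. For finite graphs the results are essentially those of \cite{AB}; see also \cite{BW}. We give short proofs that apply to arbitrary graphs.

Call an $A$-module $X$ \emph{finite} if it is finite-dimensional and $Xe=0$ for all but finitely many edges $e$. A \emph{core} of an $L$-module $M$ is a finite $A$-submodule $X$ such that $XL=M$ and
\begin{equation}\label{core}
x=\sum_{e}(xe)e^*\qquad\text{for all }x\in X.
\end{equation}
Condition (\ref{core}) is automatic if the support of $X$ consists of regular vertices.

For any finite $A$-module $X$, let $\Theta$ be the endomorphism $x\otimes a\mapsto\sum_exe\otimes e^*a$ of $X\otimes L$. It lowers degrees, so $1-\Theta$ is injective. Define $\widehat X$ by the exact sequence
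\begin{equation}\label{res}
0\longrightarrow X\otimes L\xrightarrow{\ 1-\Theta\ }X\otimes L\longrightarrow\widehat X\longrightarrow0 .
\end{equation}
Then $\widehat X$ is finitely presented. The natural map $X\to\widehat X$ is $A$-linear, as one sees on multiplying (\ref{core}) by an edge, and its image is a core. If the support of $X$ is regular, then $\widehat X=X\otimes_AL$.

\begin{lemma}\label{cores}
Let $X$ be a core of $M$.
\begin{enumerate}
\item[(i)] Given $m\in M$, for all large $n$ we have $mJ^n\subseteq X$ and $m=\sum_{|p|=n}mpp^*$, a finite sum. Also, $m$ lies in some core containing $X$.
\item[(ii)] $XJ$ is a core of $M$. If $M'$ is a submodule, then $M'\cap X$ is a core of $M'$ and $X/(M'\cap X)$ is a core of $M/M'$. In particular $M$ has finite length.
\item[(iii)] The natural map $\widehat X\to M$ is an isomorphism.
\item[(iv)] If $M\neq0$, then $M$ does not embed in a projective module.
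\end{enumerate}
\end{lemma}

\begin{proof}
(i) The module $M$ is spanned by elements $xq^*$, with $q$ a path and $x\in Xr(q)$. If $|p|\geq|q|$, then $q^*p=p'$ when $p=qp'$, and $q^*p=0$ otherwise. The first assertion follows from this and from iterating (\ref{core}). Adding to $X$ the elements $xq'^*$, for all final segments $q'$ of $q$, gives a core containing $xq^*$.

(ii) This is immediate from (\ref{core}) and (i).

(iii) The map is onto, and it is injective on the image of $X$, which is a core of $\widehat X$. By (ii) its kernel is zero.

(iv) Otherwise $M$ embeds in a direct sum of graded modules $vL$. Let $d$ be the largest degree occurring in an element of $X$. By (\ref{core}), only degrees at most $d-1$ occur, which is absurd.
\end{proof}

\begin{lemma}\label{equiv}
Let $X$ be a non-zero finite $A$-module and let $N$ be the image of $J$ in $\End_K(X)$. If $N$ contains the identity of $X$, then $Y\mapsto\widehat Y$ is an equivalence from $\fmod N$ to $\langle\widehat X\rangle$.
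\end{lemma}

\begin{proof}
Here $N$ is also the image of $A$. Each $Y\in\fmod N$ is thus a finite $A$-module in which $y\in yJ^n$ for all $y$ and $n$.

We claim that $Y\to\widehat Y$ is injective. Consider the functions $\xi$ from paths to $Y$ that vanish on all paths starting outside some finite set of vertices. Identify two of them if they agree on all sufficiently long paths. They form an $L$-module under
\[
(\xi v)(p)=\xi(p)\ \text{ if }s(p)=v,\qquad(\xi e)(p)=\xi(ep),\qquad(\xi e^*)(ep)=\xi(p),
\]
all other values being zero. The functions $\xi_y(p)=yp$ satisfy $\xi_y=\sum_e\xi_{ye}e^*$, so $y\mapsto\xi_y$ factors through $\widehat Y$. If $\xi_y=0$, then $yJ^n=0$ for some $n$, and hence $y=0$. This proves the claim.

By Lemma \ref{cores}(i), a homomorphism $\widehat Y\to\widehat Z$ maps $Y=YJ^n$ into $Z$. So the functor is fully faithful. By the same lemma, $Y_1L\cap Y=Y_1$ for every submodule $Y_1$ of $Y$, and the subquotients of $\widehat Y$ are exactly the modules $\widehat Z$ with $Z$ a subquotient of $Y$. Since $X$ is a faithful $N$-module, every object of $\fmod N$ is a subquotient of some $X^n$. The result follows.
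\end{proof}

Cores behave well under the two moves. If $E'$ is a splitting of $E$, an $E'$-core is an $E$-core, and an $E$-core $X$ gives the $E'$-core $\sum_{u\in E'^0}Xu$. If $E'$ is an expansion of $E$, an $E$-core is an $E'$-core.

\begin{proposition}\label{fp}
Every finitely presented module $M$ has a finitely generated projective submodule $P$ such that $M/P$ has a core.
\end{proposition}

\begin{proof}
Take a finite presentation. After a splitting we may assume that every real edge occurring in the relations has a regular source, and that each generator $g$ satisfies $g=gv$ for some vertex $v$.

If $v$ is regular, we may adjoin generators $g_e=g_er(e)$ for $e\in s^{-1}(v)$, with the relation $g=\sum_eg_ee^*$. This does not change $M$, and it gives $ge=g_e$. We may also adjoin a generator $g'$ with the relation $g'=ge^*$. In this way each monomial in the original relations becomes a generator. So $M$ is the cokernel of a map
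\[
Z\otimes L\longrightarrow X\otimes L,\qquad z\longmapsto d_0(z)+\sum_ed_e(z)e^* ,
\]
where $X$ and $Z$ are finite-dimensional spaces graded by the vertices, $d_0$ preserves this grading, and $d_e:Zs(e)\to Xr(e)$ is zero for almost all $e$.

Choose such a presentation with $\dim Z$ least. Suppose $d_0(z)=0$ with $0\neq z\in Zv$. Then the relation given by $z$ is equivalent to $d_e(z)=0$ for all $e$, so we could factor these vectors out of $X$ and discard $z$. Hence $d_0$ is injective, and we may write $X=Z\oplus Z'$.

The components of the maps $-d_e$ in $Z$ make $Z$ a finite $A$-module, and the component of the presentation in $Z\otimes L$ is $1-\Theta$. As this is injective, $P=Z'\otimes L$ embeds in $M$, and $M/P\cong\widehat Z$.
\end{proof}

We call a module \emph{torsion} if it has a finite composition series whose factors are finitely presented and not projective. This notion does not depend on the graph used to present $L$.

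\begin{proposition}\label{torsion}
A module is torsion if and only if it has a core.
\end{proposition}

\begin{proof}
A module with a core is torsion by Lemma \ref{cores} and (\ref{res}). A simple torsion module has a core by Proposition \ref{fp}. It remains to treat an extension in which $M'\subseteq M$ and $M/M'$ have cores $Y$ and $Y'$.

Lift a basis of $Y'$ adapted to the vertices to elements $m_i=m_iv_i$ of $M$, with span $U$. Let $T$ be the finite set of edges acting non-trivially on $Y'$. The elements $n_i=m_i-\sum_{e\in T}m_iee^*$ lie in $M'$, and $Ue\subseteq U+M'$ for $e\in T$. By Lemma \ref{cores}(i) we may enlarge $Y$ so that $n_i\in Y$ and $Ue\subseteq U+Y$ for $e\in T$. We have $n_ie=0$ for $e\in T$ and $n_ie=m_ie$ for $e\notin T$. It follows that $U+Y$ is a core of $M$.
\end{proof}

Let $S$ be a simple torsion module. A simple $A$-submodule $X$ of a core is again a core, and $xJ=X$ for $0\neq x\in X$. By Lemma \ref{cores}(i), $X$ is the only simple core of $S$, so $\End_L(S)\cong\End_A(X)$ is finite-dimensional. The support of $X$ is contained in one component $C$, and we say that $S$ \emph{lies on} $C$. If $p$ is a path and $0\neq x\in Xr(p)$, then $xp^*\neq0$. Together with Lemma \ref{cores}(i) this gives
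\begin{equation}\label{supp}
Su\neq0\iff u\geq w\text{ for some }w\in C^0 .
\end{equation}
Hence the support of $S$ determines $C$, and twisting by $\Aut_0(L)$ does not change $C$. Let $\mathcal T_C$ be the category of torsion modules all of whose composition factors lie on $C$.

For example, if $c$ is a cycle in $C$, then $S_c^f$ lies on $C$. Indeed, let $z$ be its canonical generator. The vectors $z(c^*)^ip$, where $1\leq i\leq\deg f$ and $p$ is a proper initial segment of $c$, span a core supported on $c$.

\begin{lemma}\label{support}
Let $R$ be a finite-dimensional algebra and let $M$ be an $R$-$L$-bimodule belonging to $\mathcal T_C$. Then $M$ has an $R$-stable core supported on $C$.
\end{lemma}

\begin{proof}
If $X_0$ is a core, then so is $X=RX_0J^n$, and $X=XJ$ for large $n$. By (\ref{supp}), every vertex in the support of $X$ connects to $C$. So it suffices to show that $X$ is generated over $A$ by $\sum_{w\in C^0}Xw$.

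If not, this subspace lies in a maximal $A$-submodule $X_1$. Since $XJ^k=X$ for all $k$, Lemma \ref{cores}(i) shows that $X\not\subseteq X_1L$. Thus $X/X_1$ is a simple core of $M/X_1L$. This quotient is then a simple module that does not lie on $C$, a contradiction.
\end{proof}

\section{Changing the Graph and the Representation}

Fix a component $C$ of $E$ that is not a cycle, and a non-zero finite-dimensional algebra $R$. For $R$-$L$-bimodules, write $M\sim M'$ if $M'\cong M^\sigma$ as bimodules for some $\sigma\in\Aut_0(L)$. In this section we obtain rules for modifying a core without changing the class of the bimodule.

Call a set $V$ of vertices of a graph \emph{$D$-rich} if it is finite, consists of at least two vertices, all regular, and there are at least $2D^2$ edges from $u$ to $w$ for all $u,w\in V$. The point of the first lemma is that $d$ and $k$ do not depend on $D$.

\begin{lemma}\label{rich}
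Let $M_1,M_2\in\mathcal T_C$ be $R$-$L$-bimodules. There are positive integers $d,k$ with the following property. For every $D$, splittings and expansions lead from $E$ to a graph with a $D$-rich set $V$ of $k$ vertices, such that $M_1$ and $M_2$ have $R$-stable cores of dimension at most $d$ supported on $V$.
\end{lemma}

\begin{proof}
Take cores as in Lemma \ref{support}. Choose a finite strongly connected subgraph $H$ of $C$, not a cycle, containing every edge that acts non-trivially on either core. Split each infinite emitter $v$ of $H$, using $F_v=s^{-1}(v)\cap H^1$. By (\ref{core}), $v_2$ annihilates both cores. They are now supported on a finite set $V$ of regular vertices, and the full subgraph on $V$ contains a spanning copy of $H$. That subgraph is therefore strongly connected and has more edges than vertices.

Suppose that some $w\in V$ has no loop. Expand all the edges from $V$ to $w$, and multiply the cores by the new ideal $J$. They are then supported on $V\setminus\{w\}$, and the full subgraph on this set is strongly connected. If $w$ had $a$ incoming and $b$ outgoing edges within $V$, the excess of edges over vertices increases by $(a-1)(b-1)\geq0$. Repeating this, we may assume that every vertex of $V$ has a loop.

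If now $V=\{v\}$, there are at least two loops at $v$. Split $v$ with $F_v$ a single loop. The resulting vertices are regular, each has a loop, and each has an edge to the other. So we may also assume $|V|\geq2$. At this stage we fix $k=|V|$ and a bound $d$ for the dimensions of the cores.

Let $B$ be the adjacency matrix on $V$ minus the identity. Its entries are non-negative. An expansion inside $V$ keeps the cores and adds row $w$ to row $v$, and it is available whenever $v\neq w$ and $B_{vw}>0$. So entries never decrease. Adding to row $v$ the rows of the successive intermediate vertices of a shortest path from $v$ to $u$ makes $B_{vu}$ positive. For $u=v$, use a cycle of length at least two. Once all entries are positive, further additions make them as large as we please.
\end{proof}

For the rest of this section we work with such a graph $F$ and a $D$-rich set $V$. The letters $A$ and $J$ now refer to $F$.

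\begin{lemma}\label{extend}
Let $\sigma$ be an automorphism of $A$ that fixes all vertices, fixes every edge with source outside $V$, and satisfies $\sigma(J)=J$. Then $\sigma$ extends to an automorphism of $L$.
\end{lemma}

\begin{proof}
Let $v\in V$. The rows $(e)$ and $(\sigma(e))$, indexed by $s^{-1}(v)$, both define isomorphisms $\bigoplus_er(e)A\to vJ$. Hence $\sigma(e)=\sum_ffU_{fe}$, where the matrix $U$ is an automorphism of $\bigoplus_er(e)A$. Put $\sigma(e^*)=\sum_f(U^{-1})_{ef}f^*$, and fix the ghost edges $e^*$ with $s(e)\notin V$. The defining relations hold, so we obtain an endomorphism of $L$. At a regular vertex the column of ghost edges is the unique inverse of the row of edges. Therefore the extension of $\sigma^{-1}$ is inverse to that of $\sigma$.
\end{proof}

Let $X$ be a left $R$-module with $\dim_KX\leq D$, decomposed into submodules as $X=\bigoplus_{v\in V}Xv$. Endomorphisms of $X$ act on the right, and the vertices act as the projections. A subspace $N$ of $\End_R(X)$ is \emph{graded} if $uNw\subseteq N$ for all $u,w\in V$. If $N$ is a graded subalgebra, we call $(X,N)$ a \emph{pair}. Here subalgebras, including those generated by given elements, are not required to contain the identity.

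A \emph{realization} of $(X,N)$ is an action $\rho$ of $A$ on $X$, with the given action of the vertices, such that $\rho(J)=N$. Edges that do not have both ends in $V$ necessarily act as zero. Realizations exist because $\dim uNw\leq D^2$.

\begin{lemma}\label{tietze}
The $\sim$-class of the bimodule $X\otimes_AL$ is the same for all realizations of $(X,N)$.
\end{lemma}

\begin{proof}
Let $\rho$ be a realization. Make an invertible linear change in each family of parallel edges within $V$, so that at least $D^2$ edges of the family act as zero. Let $Z$ be the set of these edges. The space $uNw$ is spanned by the images of the paths of positive length from $u$ to $w$ that avoid $Z$. For $z\in Z$, choose a linear combination $a_z$ of such paths from $s(z)$ to $r(z)$, in such a way that the $\rho(a_z)$ span each $uNw$. The substitution $z\mapsto z+a_z$, fixing all other edges, has inverse $z\mapsto z-a_z$. After it, the edges from $u$ to $w$ span $uNw$.

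Do the same for a second realization $\rho'$. Two spanning families of a vector space with the same finite index set differ by an invertible linear change. Hence $\rho'=\rho\sigma$ for an automorphism $\sigma$ as in Lemma \ref{extend}. The map $x\otimes a\mapsto x\otimes\sigma(a)$ is then a bimodule isomorphism from $X_{\rho'}\otimes_AL$ to $(X_\rho\otimes_AL)^\sigma$.
\end{proof}

We denote this class by $[X,N]$. The next lemma is the key step. It applies Lemma \ref{tietze} in a second graph, and this is what lets us change the dimension of a core.

\begin{lemma}\label{shrink}
Let $(X,N)$ be a pair, $w\in V$, and $N'$ a graded left ideal of $N$. Suppose that $N$ is generated as an algebra by $N'$ and $(1-w)Nw$. If $Y=\bigoplus_vYv$ is an $R$-submodule of $X$ containing $XN'$, then
\[
[X,N]=[Y,N'|_Y].
\]
\end{lemma}

\begin{proof}
Let $T$ consist of $D^2$ edges from $u$ to $w$, for each $u\in V\setminus\{w\}$. Choose an action $\rho$ on $X$ in which the edges of $T$ span $(1-w)Nw$ and the other edges within $V$ span $N'$. This is a realization of $(X,N)$.

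Let $F'$ be obtained by expanding all the edges in $T$, and let $A'$, $J'$ be its path algebra and ideal. The set $V$ is $D$-rich in $F'$. The space $J'$ is spanned by the paths of $F$ of positive length whose last edge is not in $T$. Since $N'$ is a left ideal, $\rho(J')=N'$. We claim that
\begin{equation}\label{two}
X\otimes_AL\cong X\otimes_{A'}L\cong Y\otimes_{A'}L
\end{equation}
as bimodules. Let $M$ be any $L$-module. If $\phi:X\to M$ is $A'$-linear and $e\in T$, then, summing over $f\in s^{-1}(w)$,
\[
\phi(xe)=\sum_f\phi(xef)f^*=\sum_f\phi(x)eff^*=\phi(x)e .
\]
So $\phi$ is $A$-linear, which gives the first isomorphism. Next, $XJ'\subseteq Y$, so an $A'$-linear map $\psi:Y\to M$ has a unique $A'$-linear extension to $X$. It is $x\mapsto\sum_e\psi(xe)e^*$, where $e$ runs over the edges of $F'$. This gives the second isomorphism.

Now let $\rho_0$ be the action of $A$ on $Y$ in which $T$ acts as zero and each other edge $e$ acts as $\rho(e)|_Y$. Then $\rho_0(J)=\rho_0(J')=N'|_Y$. By the first part of (\ref{two}), applied to $\rho_0$, the bimodule $Y_{\rho_0}\otimes_{A'}L$ belongs to $[Y,N'|_Y]$. Finally, $\rho$ and $\rho_0$ give two realizations of $(Y,N'|_Y)$ over $F'$. Lemma \ref{tietze}, applied in $F'$, completes the proof.
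\end{proof}

\begin{lemma}\label{enlarge}
Let $(X,N)$ be a pair, and let $X^+=X\oplus Z$, where the $R$-module $Z$ is placed at the vertex $v$ and $\dim X^+\leq D$. Let $\mathcal U$ be a graded space of $R$-maps $X\to Z$ vanishing on $Xv$, and $\mathcal W$ a graded space of $R$-maps $Z\to X$, with $\mathcal U\mathcal W\subseteq N$. Extend all maps by zero to $X^+$, and let $N^+$ be the algebra generated by $N$, $\mathcal U$ and $\mathcal W$. Then $[X^+,N^+]=[X,N]$.
\end{lemma}

\begin{proof}
Let $N'$ be spanned by the products of generators whose last factor lies in $N$ or $\mathcal W$. This is a graded left ideal of $N^+$, and $X^+N'\subseteq X$. Together with $\mathcal U\subseteq(1-v)N^+v$, it generates $N^+$. In such a product that is non-zero on $X$, the factors from $\mathcal U$ and $\mathcal W$ occur in adjacent pairs belonging to $\mathcal U\mathcal W$. Hence $N'|_X=N$, and Lemma \ref{shrink} applies.
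\end{proof}

\section{Homogeneity of the Torsion Modules}

We first show that every pair can be replaced by one to which Lemma \ref{equiv} applies. We then prove the main theorem and derive the classification of the simple modules.

\begin{proposition}\label{unit}
Let $(X,N)$ be a pair with $\dim X\leq d$, where $2^dd\leq D$. Then $[X,N]=[X_1,N_1]$ for a pair with $\dim X_1\leq2^dd$ such that $N_1$ contains the identity of $X_1$.
\end{proposition}

\begin{proof}
For each $u\in V$ choose an idempotent $\varepsilon_u\in uNu$ of largest rank, and put $\varepsilon=\sum_u\varepsilon_u$. Call $\delta=\dim X(1-\varepsilon)$ the \emph{defect} of the pair. It is zero exactly when $1\in N$. Since $\delta\leq d$, it suffices to lower a positive defect while at most doubling the dimensions involved.

Choose $w$ such that $\eta=w-\varepsilon_w$ is non-zero on $X$, and choose $v\in V\setminus\{w\}$. The subalgebra $\eta N\eta$ of $N$ has no non-zero idempotent, by the choice of $\varepsilon_w$. So it is nilpotent, and $X\eta N\eta$ is a proper $R$-submodule of $X\eta$.

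Let $Z_1$ be a copy of $X\varepsilon_w$ and $Z_2$ a copy of $X\eta N\eta$. Put $X^+=X\oplus Z_1\oplus Z_2$, with both new summands at $v$. Then $\dim X^+\leq2\dim X$. Let $s_i:Z_i\to X$ be the natural injections. Define $t:X\to Z_1$ by $ts_1=\varepsilon_w$, and let $\mathcal U_2$ be the space of maps $X\to Z_2$ defined by $\mathcal U_2s_2=\eta N\eta$. Apply Lemma \ref{enlarge} with
\[
\mathcal U=Kt+\mathcal U_2,\qquad\mathcal W=Ks_1+Ks_2 .
\]
We obtain $[X,N]=[X^+,N^+]$.

On $X^+$ we have $1-\eta=(1-w)+\varepsilon_w$. Thus $N'=N^+(1-\eta)$ is contained in $N^+$ and is a graded left ideal of it. Let $N''$ be generated by $N'$ and $(1-w)N^+w$. It contains $\mathcal U$ and $\mathcal W$. It also contains each term of
\[
N=N(1-\eta)+(1-w)N\eta+\varepsilon_wN\eta+\eta N\eta ,
\]
since the last two terms are $t(s_1N\eta)$ and $\mathcal U_2s_2$. So $N''=N^+$, and Lemma \ref{shrink} gives $[X,N]=[Y,N'|_Y]$ for $Y=X^+(1-\eta)$.

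The idempotent $\varepsilon+s_1t$ lies in $N'$ and commutes with the vertices. Its kernel in $Y$ has dimension $\delta-\dim X\eta+\dim Z_2<\delta$. Hence the new pair has smaller defect.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be an arbitrary graph, $K$ an arbitrary field, and $C$ a component of $E$ that is not a cycle.
\begin{enumerate}
\item[(a)] For every non-zero $M\in\mathcal T_C$, the category $\langle M\rangle$ is equivalent to $\fmod R$ for some finite-dimensional algebra $R$. Every non-zero finite-dimensional algebra arises in this way.
\item[(b)] If $M,M'\in\mathcal T_C$, then every equivalence $\Phi:\langle M\rangle\to\langle M'\rangle$ is naturally isomorphic to twisting by some $\sigma\in\Aut_0(L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Lemma \ref{rich} to $M$, with $R=K$ and $D=2^dd$. By Proposition \ref{unit} and Lemma \ref{equiv}, some twist $M^\sigma$ has $\langle M^\sigma\rangle$ equivalent to the module category of a finite-dimensional algebra. The same is then true of $\langle M\rangle$.

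Now let $R$ be given. Apply Lemma \ref{rich} to a simple module $S$ on $C$, regarded as a $K$-$L$-bimodule, with $D=\dim R$. Place $X=R$ at one vertex of $V$ and let $N\cong R$ act by right multiplication. For any realization, $\langle\widehat X\rangle$ is equivalent to $\fmod R$ by Lemma \ref{equiv}. The composition factors of $\widehat X$ lie on the same component of the new graph as $S$. By (\ref{supp}) they are annihilated by the same new vertices as $S$, and hence by the same vertices of $E$. So they lie on $C$.

(b) We may assume $M\neq0$. By (a), $\langle M\rangle$ has a projective generator $G_1$, and $R=\End_L(G_1)$ is finite-dimensional. Both $G_1$ and $G_2=\Phi(G_1)$ are $R$-$L$-bimodules. It suffices to prove that $G_1\sim G_2$. Indeed, if $G_2\cong G_1^\sigma$, then $\Phi$ and twisting by $\sigma$ are right exact functors that agree on a projective generator and its endomorphisms, so they are isomorphic.

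Let $d$ and $k$ be given by Lemma \ref{rich} for $G_1$ and $G_2$. Put
\[
m=2^dd,\qquad D=km\dim R,
\]
and pass to the resulting graph. By Lemma \ref{cores}(iii) and Proposition \ref{unit}, $G_i$ belongs to a class $[X_i,N_i]$ with $\dim X_i\leq m$ and $1\in N_i$.

The module $G_i$ is a projective generator of $\langle G_i\rangle$ with endomorphism ring $R$, and twisting preserves this property. By Lemma \ref{equiv}, $X_i$ is a projective generator of $\fmod N_i$ with endomorphism ring $R$. By Morita's theorem, $X_i$ is a projective generator as a left $R$-module, and $N_i=\End_R(X_i)$. Write $[X]$ for $[X,\End_R(X)]$. We have to show that $[X_1]=[X_2]$.

Let $Z$ be a copy of a direct summand of $Xu$, placed at a vertex $v\neq u$. Apply Lemma \ref{enlarge}, with $\mathcal U$ spanned by the projection $X\to Z$ and $\mathcal W$ by the inclusion $Z\to X$. These two maps and $\End_R(X)$ generate $\End_R(X\oplus Z)$. Therefore
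\begin{equation}\label{add}
[X\oplus Z]=[X]\qquad\text{provided }\dim(X\oplus Z)\leq D .
\end{equation}

Each indecomposable projective left $R$-module $P$ is a summand of $X_iu$ for some $u$. By (\ref{add}) we may add copies of $P$ at every vertex other than $u$, and then, since $|V|\geq2$, at $u$ as well. The multiplicity of $P$ in any $X_iv$ is at most $m$, and its multiplicity in $R^m$ is at least $m$. By the Krull--Schmidt theorem, such additions lead from $X_i$ to the module $W$ with $Wv=R^m$ for all $v\in V$. As $\dim W=D$, every step is allowed. Hence $[X_1]=[W]=[X_2]$.
\end{proof}

\begin{theorem}\label{simples}
Every finitely presented simple $L$-module is projective or lies on a unique component of $E$. Let $C$ be a component that is not a cycle.
\begin{enumerate}
\item[(a)] The map $S\mapsto\End_L(S)$ induces a bijection between the $\Aut_0(L)$-orbits of isomorphism classes of simple modules lying on $C$ and the isomorphism classes of finite-dimensional division $K$-algebras.
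\item[(b)] Each orbit is infinite. Suppose $S_1,\dots,S_m$ and $S_1',\dots,S_m'$ are two lists of pairwise non-isomorphic simple modules lying on $C$, with $\End_L(S_i)\cong\End_L(S_i')$ for all $i$. Then there is one $\sigma\in\Aut_0(L)$ with $S_i'\cong S_i^\sigma$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement was proved in Section 3. In the situation of (b), the categories $\langle\bigoplus S_i\rangle$ and $\langle\bigoplus S_i'\rangle$ are both equivalent to $\fmod\prod_i\End_L(S_i)$. So there is an equivalence between them sending each $S_i$ to $S_i'$, and Theorem \ref{main}(b) provides $\sigma$. For a finite-dimensional division algebra $\Delta$, Theorem \ref{main}(a) with $R=\Delta^m$ gives $m$ non-isomorphic simple modules on $C$ with endomorphism ring $\Delta$. Finally, twisting preserves endomorphism rings.
\end{proof}

\begin{corollary}\label{chen}
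Let $C$ be as above and fix a cycle $c$ in $C$. If $K$ is algebraically closed, every simple module lying on $C$ is a twist of the Chen module $S_c^{1-x}$. If $K$ is finite, every such module is a twist of some $S_c^f$.
\end{corollary}

\begin{proof}
In these cases every finite-dimensional division algebra has the form $K[x]/(f)$ with $f(0)=1$, and in the first case we may take $f=1-x$. Apply Theorems \ref{AN} and \ref{simples}.
\end{proof}

\noindent\textbf{Remark}: If $E$ satisfies Condition (K), no component is a cycle. Theorem \ref{simples} then covers all finitely presented simple modules that are not projective.

\section{Factorization of Right Ideals in $L$}

In this section $L$ is unital and purely infinite simple. We classify its finitely generated essential right ideals and factor them into primes.

The graph $E$ contains a cycle and satisfies Condition (K) \cite{AAS}. Since $L$ is simple, no vertex annihilates a non-zero module. By (\ref{supp}), $E$ has exactly one component, so Theorem \ref{main} applies to all torsion modules. By Theorem \ref{AGP}, every non-zero finitely generated projective module has a direct summand isomorphic to $L^n$, for each $n$. In particular, no simple module is projective and every finitely generated module is cyclic.

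\begin{lemma}\label{ess}
A right ideal $I$ is finitely generated and essential if and only if $L/I$ is torsion. In that case $I\cong L$.
\end{lemma}

\begin{proof}
Let $I$ be finitely generated and essential. If the submodule $P$ of $L/I$ given by Proposition \ref{fp} were non-zero, it would contain a copy of $L$. There would then be $b\neq0$ with $bL\cap I=0$. So $P=0$ and $L/I$ is torsion.

Conversely, let $L/I$ be torsion. A right ideal meeting $I$ trivially embeds in $L/I$, so it is zero by Lemma \ref{cores}(ii) and (iv). Thus $I$ is essential. By (\ref{res}) and Schanuel's lemma, $I\oplus Q\cong L\oplus Q$ for a finitely generated projective module $Q$. Hence $I$ is finitely generated and projective, and $I\cong L$ by Theorem \ref{AGP}.
\end{proof}

\begin{lemma}\label{inner}
If $I$ and $I'$ are non-zero proper right ideals with $L/I\cong L/I'$, then $I'=uIu^{-1}$ for some unit $u$.
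\end{lemma}

\begin{proof}
Let $\pi,\pi':L\to M$ be surjections with kernels $I$ and $I'$. Since $I$ contains a non-zero idempotent, $L=P\oplus U$ with $U\subseteq I$ and $U\cong L$. Likewise $L=P'\oplus U'$ with $U'\subseteq I'$ and $U'\cong L$. As $M\neq0$, both $P$ and $P'$ are non-zero, so $P\cong P'$ by Theorem \ref{AGP}.

Fix a surjection $\theta:U\to M$. The maps $\pi|_P$ and $\theta$ are both onto and have projective domains, so each factors through the other. Two triangular automorphisms of $P\oplus U$ therefore change $\pi=(\pi|_P,0)$ first into $(\pi|_P,\theta)$ and then into $(0,\theta)$. Do the same for $\pi'$, transporting $\theta$ to $U'$. It follows that $\pi$ and $\pi'$ differ by an automorphism of $L_L$, that is, by left multiplication by a unit $u$. Thus $I'=uI=uIu^{-1}$.
\end{proof}

Consider pairs $(R,Y)$, where $R$ is a non-zero finite-dimensional algebra and $Y\in\fmod R$ is faithful. Call $(R,Y)$ and $(R',Y')$ \emph{Morita equivalent} if some equivalence $\fmod R\to\fmod R'$ takes $Y$ to $Y'$.

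\begin{theorem}\label{ideals}
The orbits of $\Aut(L)$ on the proper finitely generated essential right ideals of $L$ are in bijection with the Morita equivalence classes of pairs $(R,Y)$. In particular, its orbits on the finitely generated maximal right ideals are in bijection with the isomorphism classes of finite-dimensional division $K$-algebras.
\end{theorem}

\begin{proof}
Given $I$, choose an equivalence $\langle L/I\rangle\to\fmod R$ by Theorem \ref{main}(a), and let $Y$ be the image of $L/I$. It is faithful, because $R$ is a subquotient of some $Y^n$. Since $(L/I)^\sigma\cong L/\sigma^{-1}(I)$, the class of $(R,Y)$ depends only on the orbit of $I$.

Every class occurs. Indeed, by Theorem \ref{main}(a), $Y$ corresponds to a torsion module $M$ with $\langle M\rangle$ equivalent to $\fmod R$. This module is cyclic, and Lemma \ref{ess} applies.

If $I$ and $I'$ give the same class, then Theorem \ref{main}(b) yields $\sigma$ with $L/I'\cong L/\sigma^{-1}(I)$. By Lemma \ref{inner}, $I'$ lies in the orbit of $I$.

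Finally, a finitely generated maximal right ideal is essential, since no simple module is projective. These right ideals correspond to the pairs with $Y$ simple, and such a pair is Morita equivalent to $(\Delta,\Delta)$ for $\Delta=\End_R(Y)$.
\end{proof}

Call $p\in L$ \emph{prime} if $pL$ is a maximal right ideal and $pa\neq0$ for all $a\neq0$. Its \emph{residue algebra} is $\End_L(L/pL)$. For a cycle $c$, the element $1-c^*$ is prime with residue algebra $K$, by Theorem \ref{AN} and the grading.

\begin{theorem}\label{factor}
Let $I$ be a proper finitely generated essential right ideal of $L$.
\begin{enumerate}
\item[(a)] $I=p_1\cdots p_nL$ for primes $p_i$. The number $n$ and the modules $L/p_iL$ are determined by $I$, up to order and isomorphism.
\item[(b)] Two primes $p$ and $p'$ have isomorphic residue algebras if and only if $p'=\sigma(p)u$ for an automorphism $\sigma$ and a unit $u$.
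\item[(c)] If $K$ is algebraically closed and $c$ is any fixed cycle, there are automorphisms $\sigma_1,\dots,\sigma_n$ with
\[
I=\sigma_1(1-c^*)\,\sigma_2(1-c^*)\cdots\sigma_n(1-c^*)\,L .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose a composition series $L=I_0\supset\dots\supset I_n=I$. By Lemma \ref{ess}, $I_i=a_iL$ where $a_i$ has zero right annihilator, and we take $a_0=1$. Write $a_i=a_{i-1}p_i$. Then $p_i$ has zero right annihilator and $L/p_iL\cong I_{i-1}/I_i$. Conversely, any factorization into primes gives such a series, so uniqueness follows from the Jordan--H\"older theorem.

(b) By Theorem \ref{ideals}, the residue algebras are isomorphic exactly when $p'L=\sigma(p)L$ for some $\sigma$. Two generators of a right ideal, both with zero right annihilator, differ by a unit on the right.

(c) All residue algebras equal $K$. By (b), $p_1=\sigma_1(1-c^*)u_1$. The element $u_1p_2$ is prime, so $u_1p_2=\sigma_2(1-c^*)u_2$, and so on.
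\end{proof}

\section{Examples}

The first two examples illustrate the results, and the last two show that the hypotheses cannot be omitted.

\begin{example}\rm
Let $L=L_K(1,2)$, with loops $x$ and $y$, and put
\[
u=xyy^*+yy^*x^*+xxx^*x^* .
\]
Then $u^2=1$. Define $\sigma$ by fixing $x$ and $x^*$ and setting $\sigma(y)=yu$, $\sigma(y^*)=uy^*$. It fixes $yy^*$ and hence $u$, so it is an automorphism of order two.

The module $S=L/(1-y^*)L$ has the one-dimensional core $Kz$, with $zy=z$ and $zx=0$. In $S^\sigma$,
\[
z\cdot y=zx^*,\qquad z\cdot x=0,\qquad zx^*\cdot x=z,\qquad zx^*\cdot y=0 .
\]
Thus $S^\sigma$ has a two-dimensional simple core. Inner automorphisms and those of Lemma \ref{extend} preserve the dimension of the simple core, so they alone could not give Theorem \ref{simples}.
\end{example}

\begin{example}\rm
By Theorem \ref{ideals} and the theorem of Frobenius, $L_{\mathbb R}(1,n)$ has exactly three finitely generated maximal right ideals up to automorphism. Their residue algebras are $\mathbb R$, $\mathbb C$ and $\mathbb H$. The algebra $L_{\mathbb C}(1,n)$ has exactly one.

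Up to automorphism, $L_{\mathbb C}(1,n)$ has exactly four finitely generated right ideals of colength two. They correspond to the subalgebras $\mathbb C$, $\mathbb C\times\mathbb C$, $\mathbb C[t]/(t^2)$ and the triangular matrices in $M_2(\mathbb C)$, each acting on $\mathbb C^2$.
\end{example}

\begin{example}\rm
Let $E$ be a single loop, so that $L=\mathbb C[x,x^{-1}]$. Its automorphisms are $x\mapsto\lambda x^{\pm1}$, and none of them takes the pair of primes $(x-1),(x-2)$ to the pair $(x-1),(x-3)$. So Theorems \ref{main} and \ref{simples} fail for a component that is a cycle.
\end{example}

\begin{example}\label{nonfp}\rm
Let $K$ be countable and $L=L_K(1,2)$. As $L$ is countable and finitely generated, its automorphism group is countable. On the other hand, the tail equivalence classes of infinite paths give uncountably many non-isomorphic simple modules with endomorphism ring $K$ \cite{C}. So Theorem \ref{simples} does not extend to all simple modules.
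\end{example}

\begin{thebibliography}{99}

\bibitem{AALP} G. Abrams, P. N. \'Anh, A. Louly and E. Pardo, The classification question for Leavitt path algebras, J. Algebra 320 (2008).

\bibitem{AAS} G. Abrams, P. Ara and M. Siles Molina, Leavitt Path Algebras, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem{AMR} G. Abrams, Z. Mesyan and K. M. Rangaswamy, Products of ideals in Leavitt path algebras, Comm. Algebra 48 (2020).

\bibitem{AM} P. N. \'Anh and F. Mantese, Non-commutative factorizations and finite-dimensional representations of free algebras, arXiv:2403.17813.

\bibitem{AN} P. N. \'Anh and T. G. Nam, Special irreducible representations of Leavitt path algebras, Adv. Math. 377 (2021).

\bibitem{A} P. Ara, Finitely presented modules over Leavitt algebras, J. Pure Appl. Algebra 191 (2004).

\bibitem{AB} P. Ara and M. Brustenga, Module theory over Leavitt path algebras and $K$-theory, J. Pure Appl. Algebra 214 (2010).

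\bibitem{AGP} P. Ara, K. R. Goodearl and E. Pardo, $K_0$ of purely infinite simple regular rings, $K$-Theory 26 (2002).

\bibitem{AR} P. Ara and K. M. Rangaswamy, Finitely presented simple modules over Leavitt path algebras, J. Algebra 417 (2014).

\bibitem{BC} M. Boyle and S. Chuysurichay, The mapping class group of a shift of finite type, J. Mod. Dyn. 13 (2018).

\bibitem{BK} O. Bratteli and A. Kishimoto, Homogeneity of the pure state space of the Cuntz algebra, J. Funct. Anal. 171 (2000).

\bibitem{BW} A. Brothier and D. Wijesena, Moduli of representations of Leavitt path algebras, arXiv:2412.09163.

\bibitem{C} X.-W. Chen, Irreducible representations of Leavitt path algebras, Forum Math. 27 (2015).

\bibitem{F} J. Franks, Flow equivalence of subshifts of finite type, Ergodic Theory Dynam. Systems 4 (1984).

\bibitem{KOS} A. Kishimoto, N. Ozawa and S. Sakai, Homogeneity of the pure state space of a separable $C^*$-algebra, Canad. Math. Bull. 46 (2003).

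\bibitem{KN} S. Kuroda and T. G. Nam, Anick type automorphisms and new irreducible representations of Leavitt path algebras, arXiv:2103.00698.

\bibitem{NSV} T. G. Nam, A. K. Srivastava and N. T. Vien, Automorphisms of Leavitt path algebras: Zhang twist and irreducible representations, arXiv:2311.15910.

\bibitem{R} K. M. Rangaswamy, The multiplicative ideal theory of Leavitt path algebras, J. Algebra 487 (2017).

\bibitem{Re} Z. Reichstein, On automorphisms of matrix invariants, Trans. Amer. Math. Soc. 340 (1993).

\end{thebibliography}

\end{document}
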